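\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
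\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\rat}{\dashrightarrow}

\title[A characterization of Severi--Brauer fibrations]
{Birational transformations and a characterization of Severi--Brauer fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be a complex variety fibred in non-trivial Severi--Brauer varieties of arbitrary dimension. We prove that every variety $Y$ with $\Bir(Y) \simeq \Bir(X)$ as abstract groups is obtained from $X$ by a Weil restriction, up to birational equivalence and an automorphism of $\CC$.

Consequently, $\Bir(X)$ determines $X$ among all Severi--Brauer fibrations, and also among all varieties of dimension at most $\dim X$. We further show that the birational group of the Severi--Brauer variety of a division algebra over a complex function field determines both the ground field and the birational type of the variety. The varieties in question are in general not ruled, so they lie outside the scope of the theorems of Cantat, of Regeta--Urech--van Santen and of Chen--Esser--Regeta--Urech--van Santen.
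\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All fields in this paper have characteristic zero. Varieties are geometrically irreducible, and they are complex unless another ground field is named. We are interested in how much of a variety $X$ can be recovered from its group $\Bir(X)$ of birational transformations, regarded as an abstract group.

If $\tau$ is an automorphism of $\CC$, then $X$ and its conjugate $X^\tau$ have isomorphic groups. A variety $Y$ is birational to some $X^\tau$ precisely when $\CC(X)$ and $\CC(Y)$ are isomorphic as abstract fields, because $\CC^\ast$ is the largest divisible subgroup of $\CC(X)^\ast$. So the natural problem reads as follows.

\begin{question*}
Let $\Bir(X)$ and $\Bir(Y)$ be isomorphic groups. Is $Y$ birational to $X^\tau$ for some $\tau \in \Aut(\CC)$?
\end{question*}

The answer is known to be positive in these cases:
\begin{enumerate}[label=\roman*), leftmargin=*]
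\item $X = \PP^n$ and $\dim Y = n$; see \cite[Theorem~C]{Can14};
\item $X = \PP^n$ and $Y$ is arbitrary; see \cite{RUvS-rat};
\item $X$ is ruled and $Y$ is arbitrary; see \cite{CERUvS}.
\end{enumerate}
On the other hand, a variety that is not uniruled is never determined by its group \cite{CERUvS}. For the analogous problem on automorphism groups of affine varieties, see \cite{CRX23, RvS}.

This leaves the varieties that are uniruled but not ruled. For them $\Bir(X)$ contains neither $\GG_a$ nor $\GG_m$ as an algebraic subgroup, so arguments based on such subgroups are not available. We treat a basic class of such varieties. Call $X$ a \emph{Severi--Brauer fibration} if there is a dominant rational map $X \rat B$ whose generic fibre is a Severi--Brauer variety over $\CC(B)$ without rational points. (With a rational point, the fibre is a projective space and we are in case iii).) The groups $\Bir(X)$ can be very large and are far from understood; see \cite{Shr20, BSY} for fibres of dimension two.

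\begin{maintheorem}\label{mainA}
Let $X$ be a Severi--Brauer fibration and let $Y$ be a variety. Assume that $Y$ is a Severi--Brauer fibration as well, or that $\dim Y \leq \dim X$. Then $\Bir(X)$ and $\Bir(Y)$ are isomorphic if and only if $Y$ is birational to $X^\tau$ for some $\tau \in \Aut(\CC)$.
\end{maintheorem}

Nothing is assumed on the base, on the dimension of the fibres or on the underlying algebra; in particular the algebra need not be cyclic. Many of these varieties are neither ruled nor birational to a conic bundle, see Remark~\ref{rem.nonruled}.

We deduce Theorem~\ref{mainA} from a statement with no hypothesis on $Y$. If $K/K_0$ is a field extension of finite degree $e$ and $P$ is a projective $K$-variety, we write $\Res_{K/K_0}(P)$ for the Weil restriction. It is a $K_0$-variety of dimension $e \dim P$.

\begin{maintheorem}[see Theorem~\ref{thm.general}]\label{mainB}
Let the generic fibre $P$ of $X \rat B$ be the Severi--Brauer variety of a central division algebra of degree $d \geq 2$ over $K = \CC(B)$. Let $Y$ be any variety with $\Bir(Y) \simeq \Bir(X)$. Then there is a subfield $\CC \subseteq K_0 \subseteq K$ with $e = [K : K_0] < \infty$ such that $\CC(Y)$ is isomorphic, as an abstract field, to the function field of $\Res_{K/K_0}(P)$. In particular,
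\[
\dim Y = \dim X + (e-1)(d-1) \, .
\]
\end{maintheorem}

\begin{remark*}
We do not decide whether $e > 1$ can occur. Thus we do not claim that $X$ is determined among all varieties of all dimensions. Weil restrictions enter naturally, since the birational group of $P$ over $K$ acts faithfully on each of them.
\end{remark*}

The proof also applies to birational groups over non-closed fields.

\begin{maincorollary}\label{mainC}
Let $K$, $K'$ be finitely generated extensions of $\CC$ and let $P$, $P'$ be the Severi--Brauer varieties of central division algebras of degree $\geq 2$ over $K$, $K'$. Then $\Bir_K(P) \simeq \Bir_{K'}(P')$ if and only if there is a field isomorphism $K \to K'$ for which $P \times_K K'$ and $P'$ are birational over $K'$.
\end{maincorollary}

Here is an outline. Let $D$ be the division algebra. The group $\Gamma = D^\ast/K^\ast$ lies in $\Bir(X)$ and is the union of its maximal tori. An isomorphism $\theta \colon \Bir(X) \to \Bir(Y)$ sends each of them to a group of translations along some fibration of $Y$ (Proposition~\ref{prop.image_torus}). For sufficiently general tori these fibrations coincide: otherwise a family in $\theta(\Gamma)$ would degenerate to a H\'enon map, whereas all elements of $\theta(\Gamma)$ have dynamical degree one (Sect.~\ref{sec.henon}). Next, the addition of $D$ bounds the number of parameters on which an element of $\theta(\Gamma)$ depends. Hence $\theta(\Gamma)$ lies in an algebraic group over the base of the common fibration. We identify this group, and we recover $D$ from it by ruler constructions (Sect.~\ref{sec.units}).

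For the first step we use a technique that was applied to unipotent groups in \cite[Sects.~4 and~5]{RvS}. A commutative group that is saturated with respect to its invariant functions equals its own centralizer, so its image is closed, and one may then pass to a subgroup of countable index.

\section{Preliminary results on algebraic families}
\label{sec.prelim}

For the notions in this section see \cite{Dem70, RUvS-fam}. Let $V$ be a variety over an algebraically closed field. A \emph{family} in $\Bir(V)$ is given by a variety $T$ and a birational self-map of $T \times V$ over $T$ which is an isomorphism between two open subsets that surject onto $T$. Every $t \in T$ then defines an element of $\Bir(V)$, again written $t$. The inverse $T^{-1}$ and the product $T_1T_2$, parametrized by $T_1 \times T_2$, are families. Commuting with a given transformation and fixing a given rational function are closed conditions on $t \in T$.

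By stratifying a Hilbert scheme of graphs one sees that $\Bir(V)$ is a union of countably many families. A subset is \emph{bounded} if it is contained in finitely many families. Equivalently, $\deg f = f^\ast \mathcal{H} \cdot \mathcal{H}^{\dim V - 1}$ is bounded on it, where $\mathcal{H}$ is an ample divisor on a smooth projective model. The \emph{dynamical degree} of $f$ is $\lambda_1(f) = \lim_m (\deg f^m)^{1/m}$. An \emph{algebraic subgroup} of $\Bir(V)$ is an algebraic group with a faithful rational action on $V$. Inclusions between algebraic subgroups are closed immersions.

\begin{theorem}[{\cite{Wei55, Ros56}, see also \cite{HZ96, RUvS-fam}}]\label{thm.weil}
Let $V$ be a variety over a field $F$ and let $\Delta \subseteq \Bir(V_{\bar F})$ be a bounded subgroup. Then $\Delta$ is Zariski dense in a unique algebraic subgroup, its \emph{closure}. If $\Delta$ is Galois stable, then the closure and its action are defined over $F$, and the action is regular on some $F$-variety birational to $V$. \qed
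\end{theorem}

\begin{remark}\label{rem.torsor}
Let $A$ be a commutative algebraic subgroup, defined over $F$, with a dense orbit. Then $A$ acts freely on this orbit. So $V$ is birational to an $A$-torsor, $A$ is connected, and a birational transformation that commutes with a Zariski dense subset of $A$ belongs to $A$.
\end{remark}

For a family $T$ and a general point $x \in V^n$, let $T \cdot x \subseteq V^n$ be the image of the rational map $t \mapsto tx$ and let $d_n(T)$ be its dimension. This number is non-decreasing in $n$, and we put
\[
d_\infty(T) \coloneqq \sup_n d_n(T) \leq \dim T \, .
\]
The next lemma is a version of Ramanujam's argument \cite{Ram64}.

\begin{lemma}\label{lem.bounded}
Let $\mathcal{T}$ be a set of families that contain the identity, stable under products and inverses. If $d_\infty$ is bounded on $\mathcal{T}$, then the members of these families form a bounded group.
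\end{lemma}

\begin{proof}
Take $T \in \mathcal{T}$ with $d_\infty(T)$ maximal, and let $g \in T' \in \mathcal{T}$. Choose $n > 2\dim T$ with $d_n(T) = d_\infty(T)$. For general $x \in V^n$, both $T \cdot x$ and $gT \cdot x$ have dimension $d_\infty(T)$, so they are dense in the irreducible closure of $T'T \cdot x$. Hence $gt_1x = t_2x$ for some $t_1, t_2 \in T$. The triples $(t_1, t_2, x)$ with $gt_1x = t_2x$ and $gt_1 \neq t_2$ form a set of dimension at most $2\dim T + n(\dim V - 1) < \dim V^n$. As $x$ is general, $gt_1 = t_2$. Thus $g \in TT^{-1}$.
\end{proof}

Let $Y$ be a complex variety and let $\CC \subseteq F \subseteq \CC(Y)$ be a subfield. We write $\Bir_F(Y)$ for the group of transformations that fix $F$ pointwise. If $F$ is algebraically closed in $\CC(Y)$, then $Y_F$ denotes an $F$-variety with function field $\CC(Y)$, so that $\Bir_F(Y) = \Bir(Y_F)$. The following is a birational counterpart of \cite[Theorem~B]{CRX23}.

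\begin{proposition}\label{prop.commutative}
Let $M \subseteq \Bir(Y)$ be a commutative subgroup which is a union of countably many families. Then $M$ has a subgroup $M^\circ$ of countable index with the following properties. The field $F = \CC(Y)^{M^\circ}$ is algebraically closed in $\CC(Y)$, the group $M^\circ$ is bounded in $\Bir(Y_{\bar F})$, and its closure is a commutative $F$-group with a dense orbit.
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the set of families in $M$ that contain the identity, and let $M^\circ$ be their union. Every family in $M$ lies in one coset of $M^\circ$, so the index is countable.

We construct a quotient as in \cite{Ros56, Pop14}. Assume $Y$ projective and take $T \in \mathcal{T}$ with $d_1(T)$ maximal. Then $\pi(y) = \overline{T \cdot y}$ defines a dominant rational map from $Y$ to a subvariety $Z$ of the Hilbert scheme of $Y$. For $g \in T' \in \mathcal{T}$ and general $y$, both $T \cdot gy$ and $T \cdot y$ are dense in the closure of $TT' \cdot y$. Hence $\pi$ is $M^\circ$-invariant. Since $y \in \overline{T \cdot y}$, the fibre of $\pi$ through a general point $y$ has closure $\overline{T \cdot y}$. It follows that $\CC(Z) = F$ and that $F$ is algebraically closed in $\CC(Y)$.

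Every $T' \in \mathcal{T}$ induces a family on $V = Y_{\bar F}$, parametrized by an open subset of $T'_{\bar F}$ that contains $T'(\CC)$. These families commute with each other, and $T \cdot x$ is dense in $V$ for general $x$. So a general point of $V^n$ has the form $(x, s_2x, \ldots, s_nx)$ with general $x \in V$ and $s_i \in T$. A general $t \in T'$ sends it to $(tx, s_2tx, \ldots, s_ntx)$. Therefore $d_\infty(T') \leq \dim V$ on $V$, and $M^\circ$ is bounded by Lemma~\ref{lem.bounded}. Its closure has no non-constant rational invariants on $Y_F$, so it has a dense orbit by Rosenlicht's theorem.
\end{proof}

\section{Notation and setup concerning division algebras}
\label{sec.notation}

Let $K = \CC(B)$ and let $D$ be a central division algebra over $K$ of degree $d \geq 2$. Let $P$ be its Severi--Brauer variety and let $X$ be a complex variety with function field $K(P)$. We put $N = d^2 - 1$ and
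\[
\Gamma \coloneqq D^\ast/K^\ast = \Aut_K(P) \subseteq \Bir(X) \, .
\]
As a set, $\Gamma$ is the projective space $\PP(D) \simeq \PP^N(K)$. For a maximal subfield $L \subseteq D$ let $T_L \coloneqq L^\ast/K^\ast$. This is the group of $K$-points of a maximal torus of $\PGL_1(D)$, and that torus has a dense orbit on $P$. The groups $T_L$ cover $\Gamma$.

A non-trivial torus over a field is \emph{simple} if it has no proper non-trivial subtorus over that field. Every infinite group of rational points of a simple torus is Zariski dense. We call $x \in D$ \emph{generic} if its reduced characteristic polynomial is separable with Galois group $\mathfrak{S}_d$ and its reduced trace is non-zero. We then also call the maximal subfield $K(x)$ generic.

\begin{lemma}\label{lem.division}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item \label{div1} Every $T_L$ is uncountable and has no non-trivial divisible subgroup.
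\item \label{div2} If $x$ is generic, then $x$ has infinite order in $\Gamma$ and the torus of $K(x)$ is simple.
\item \label{div3} There are $e_1, \ldots, e_N \in D^\ast$ with generic inverses, and a subset $U \subseteq \Gamma$ with $\Gamma = UU^{-1}$, such that every element of $U$ is the class of the last term of a sequence $1 = s_0, s_1, \ldots, s_N$ in $D^\ast$ with
\[
x_j \coloneqq e_j^{-1}s_{j-1} \textrm{ generic} \quad \textrm{and} \quad e_j^{-1}s_j \in K(x_j) \qquad (1 \leq j \leq N) \, .
\]
In particular, the groups $T_L$ with $L$ generic generate $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{div1}: The set $T_L \simeq \PP^{d-1}(K)$ is uncountable. The map $x \mapsto x^d/\mathrm{N}_{L/K}(x)$ is a homomorphism from $T_L$ to the free abelian group $L^\ast/\CC^\ast$, and its kernel is killed by $d$.

\eqref{div2}: If a power of $x$ lies in $K$, then $x^d \in K$ by Kummer theory, and the trace of $x$ vanishes. The character group of the torus is the root lattice of type $A_{d-1}$, which is rationally irreducible under $\mathfrak{S}_d$.

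\eqref{div3}: Since $D \neq K$ we have $\dim B > 0$, so $K$ is Hilbertian. The reduced characteristic polynomial of an element with indeterminate coordinates has Galois group $\mathfrak{S}_d$. Hence the non-generic elements form a thin set, see \cite[Ch.~3]{Ser92}. Choose a basis $1, e_1, \ldots, e_N$ of $D$ such that all $e_j^{-1}$ are generic. For $t \in K^N$ put $s_j = 1 + t_1e_1 + \cdots + t_je_j$. Then $e_j^{-1}s_j = x_j + t_j$.

For $t = 0$ the element $x_j$ is generic. So for indeterminate $t$ its polynomial has Galois group $\mathfrak{S}_d$ and its trace is non-zero. Hence all $x_j$ are generic for $t$ outside a thin set. The corresponding elements $s_N$ form a set $U \subseteq \PP(D)$ with thin complement. For $\gamma \in \Gamma$ the complement of $\gamma U$ is thin as well, so $U \cap \gamma U \neq \emptyset$.
\end{proof}

\section{Results on centralizers of tori}
\label{sec.centralizers}

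In this section $Y$ is a complex variety, $F = \CC(Z)$ is algebraically closed in $\CC(Y)$, and $S$ is a non-trivial $F$-torus with a faithful rational action on $Y_F$. Recall that $S$ is unirational over $F$ \cite[Theorem~18.2]{Bor91}.

\begin{lemma}\label{lem.centralizer}
Let $\Delta \subseteq S(F)$ be a subgroup of countable index.
\begin{enumerate}[leftmargin=*]
\item \label{cen1} The group $\Delta$ is Zariski dense in $S$. If $f \in \Bir(Y)$ commutes with $\Delta$ and maps $F$ onto itself, then $f \in \Bir_F(Y)$.
\end{enumerate}
Suppose in addition that $S$ has a dense orbit on $Y_F$.
\begin{enumerate}[leftmargin=*, resume]
\item \label{cen2} We have $\Cent_{\Bir(Y)}(\Delta) = S(F)$.
\item \label{cen3} Let $Q \subseteq \Bir(Y)$ be a commutative subgroup that is normalized by $S(F)$. If $Q \cap S(F)$ is Zariski dense in $S$, then $Q \subseteq S(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
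After shrinking $Z$, the torus $S$ extends to a torus over $Z$ whose fibres $S_z$ act faithfully on the fibres $Y_z$. We may also assume that a dominant $F$-map $\AA^m \rat S$ specializes to a dominant map $\AA^m \rat S_z$ for every $z$. Let $z_1, \ldots, z_k \in Z$ be distinct. Functions in $F$ take arbitrary values at these points. So the values of the sections $t \in S(F)$ that are regular at all $z_i$ form a subgroup of $\prod_i S_{z_i}$ containing a dense open set. Thus
\begin{equation}\label{eq.approx}
\textrm{a section $t \in S(F)$ can take arbitrary values at $z_1, \ldots, z_k$.}
\end{equation}

\eqref{cen1}: By \eqref{eq.approx}, the values of $\Delta$ at any point $z$ have countable index in $S_z$, so they are dense. Hence $\Delta$ is dense in $S$. Suppose that $f$ induces $\bar f \neq \id$ on $Z$. For general $z$, the map $f$ sends $Y_z$ birationally to $Y_{z'}$, where $z' = \bar f(z) \neq z$. By \eqref{eq.approx}, the values at $z'$ of those $t \in \Delta$ with $t(z) = 1$ have countable index in $S_{z'}$. So some $t \in \Delta$ acts trivially on $Y_z$ and non-trivially on $Y_{z'}$. It does not commute with $f$, a contradiction.

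\eqref{cen2}: The field of $\Delta$-invariants is $F$, so the centralizer preserves $F$. Now apply \eqref{cen1} and Remark~\ref{rem.torsor}.

\eqref{cen3}: Every $f \in Q$ commutes with a dense subset of $S(F)$. Hence it induces some $\bar f \in \Bir(Z)$, and $f \in S(F)$ if $\bar f = \id$. Suppose $\bar f \neq \id$. Take a general point $z_0$ and put $z_i = \bar f^i(z_0)$. Then $z_1 \notin \{z_0, z_2\}$. Let $t \in S(F)$ be regular at these points with $t(z_1) = 1$. Since $f$ commutes with $tft^{-1} \in Q$, we get
\[
f^2 \circ t(z_0)^{-1} = t(z_2) \circ f^2 \quad \textrm{on $Y_{z_0}$} \, .
\]
If $\bar f^2 \neq \id$, we may choose $t(z_2) = 1 \neq t(z_0)$, which is absurd. If $\bar f^2 = \id$, then $f^2 \in S(F)$, and the relation says that every element of $S_{z_0}$ has square one. This is absurd too.
\end{proof}

\begin{lemma}\label{lem.simple}
Suppose that $S$ is simple and has a dense orbit on $Y_F$. Let $F \subseteq E \subseteq \CC(Y)$ be an $S(F)$-stable field over which $\CC(Y)$ is not algebraic. Then $E = F$.
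\end{lemma}

\begin{proof}
We may take $Y_F$ to be an $S$-torsor. The vector fields that annihilate $E$ form a non-zero distribution. It is invariant under $S(F)$, hence under $S$, so it is spanned by an $F$-subspace $\mathfrak{s} \subseteq \Lie S$. The closure of a general leaf is a subvariety of dimension $\dim \mathfrak{s}$, and its stabilizer has Lie algebra $\mathfrak{s}$. So $\mathfrak{s}$ belongs to an $F$-subtorus, and $\mathfrak{s} = \Lie S$. Thus $E$ consists of $S$-invariants.
\end{proof}

\section{Existence result on exponential degree growth}
\label{sec.henon}

We show that translations along two transversal torus fibrations produce exponential degree growth. The proof combines a rescaling with the semicontinuity of degrees; compare \cite{Xie15} for the latter.

\begin{proposition}\label{prop.henon}
For $i = 1, 2$, let $F_i$ be algebraically closed in $\CC(Y)$ and let $S_i$ be an $F_i$-torus that acts faithfully with a dense orbit on $Y_{F_i}$. If neither of the fields $F_1$, $F_2$ contains the other, then $\lambda_1(a_2a_1) \geq 4$ for some $a_1 \in S_1(F_1)$ and $a_2 \in S_2(F_2)$.
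\end{proposition}

\begin{proof}
Let $Y$ be smooth and projective of dimension $n$. Pick $\varphi_1 \in F_1 \setminus F_2$ and $\varphi_2 \in F_2 \setminus F_1$. There are $\xi_i \in \Lie S_i$, seen as rational vector fields on $Y$, with $\xi_1\varphi_2 \neq 0$ and $\xi_2\varphi_1 \neq 0$. Note that $\xi_i\varphi_i = 0$.

A dominant map $\AA^m \rat S_i$ is smooth at some $F_i$-point. Translating and restricting to a line, we get an $F_i$-map $c_i \colon \AA^1 \rat S_i$ with $c_i(0) = 1$ and $c_i'(0) = \xi_i$. For all but finitely many $\varepsilon \in \CC^\ast$ we may define
\[
a_{i, \varepsilon} \coloneqq c_i(\varphi_i^2/\varepsilon) \in S_i(F_i) \, , \qquad g_\varepsilon \coloneqq a_{2, \varepsilon} \, a_{1, \varepsilon} \, .
\]

Let $y_0 \in Y$ be a general point. The rational maps $(s, y) \mapsto c_i(s)y$ from $\AA^1 \times Y$ to $Y$ are regular at $(0, y_0)$. Replacing $\varphi_i$ by an affine function of itself, we arrange that $\varphi_i(y_0) = 0$ and $\xi_1\varphi_2(y_0) = \xi_2\varphi_1(y_0) = 1$. Then $\varphi_1, \varphi_2$ extend to a system of rational functions $\varphi_1, \ldots, \varphi_n$ that are analytic coordinates centred at $y_0$. In these coordinates $c_i(s)y = y + s\xi_i(y) + O(s^2)$. Put $u_j = \varphi_j/\varepsilon$. In the coordinates $u$, as $\varepsilon \to 0$, the map $a_{i, \varepsilon}$ converges locally uniformly on $\CC^n$ to
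\[
h_i(u) = u + u_i^2 \, \xi_i(y_0) \, .
\]
On the first two coordinates, $h_1$ acts as $(u_1, u_2 + u_1^2)$ and $h_2$ acts as $(u_1 + u_2^2, u_2)$. By induction, the first coordinate of $(h_2h_1)^m(s, 0, \ldots, 0)$ is a polynomial of degree $4^m$ in $s$.

Let $C \subseteq Y$ be the irreducible curve through $y_0$ that is locally given by $\varphi_2 = \cdots = \varphi_n = 0$. Fix $m$. For small $\varepsilon$, the function $\varphi_1 \circ g_\varepsilon^m$ is regular at the general point of $C$. By Hurwitz's theorem its restriction to $C$ has degree at least $4^m$. Since $\varphi_1(g_\varepsilon^m(y))$ is a rational function of $(\varepsilon, y) \in \AA^1 \times C$, both assertions hold for all but finitely many $\varepsilon$. As $\CC$ is uncountable, there is one $\varepsilon$ for which they hold for all $m$.

Let $\Delta_m$ be the polar divisor of $\varphi_1 \circ g_\varepsilon^m$. Then $\Delta_m \cdot C \geq 4^m$. Effective divisors of bounded degree form a bounded subset of the real N\'eron--Severi space, and the same holds for their positive real multiples of bounded degree. So there are constants $c$, $c'$, independent of $m$, with
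\[
4^m \leq \Delta_m \cdot C \leq c \, \Delta_m \cdot \mathcal{H}^{n-1} \leq c' \deg g_\varepsilon^m \, . \qedhere
\]
\end{proof}

\section{Abstract group isomorphisms of projective unit groups}
\label{sec.units}

The group $\PGL_1(D)$ is anisotropic, so the theorem of Borel and Tits \cite{BT73} does not apply to it. We prove the substitute that we need. For forms of $\PGL_2$ see \cite{Wef79}. The passage to a finite-dimensional algebra in Claim~\ref{claim.ring} is modelled on the method of algebraic rings from \cite{KS09, Rap11}.

\begin{proposition}\label{prop.units}
Let $D'$ be a central division algebra over a field $K'$ and let $\rho \colon D^\ast/K^\ast \to D'^\ast/K'^\ast$ be a group isomorphism. Assume that every $\rho(T_L)$ lies in $E^\ast/K'^\ast$ for some subfield $K' \subseteq E \subseteq D'$. Then the ring $D$ is isomorphic to $D'$ or to its opposite.
\end{proposition}

\begin{proof}
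Let $\Omega$ be an algebraic closure of $K'$. We regard $\rho$ as a map from $\PP(D)$ to the $\Omega$-variety $\PP' = \PP(D' \otimes_{K'} \Omega)$. A map between $\Omega$-varieties is called \emph{constructible} if its graph is constructible. Such a map is a morphism on a dense open subset of any given irreducible subvariety.

A plane in $\PP(D)$, given by a subspace $\Pi \subseteq D$, is called \emph{good} if $z^{-1}\Pi$ generates the $K$-algebra $D$ for some $0 \neq z \in \Pi$. Subalgebras of $D$ are division algebras, so this does not depend on $z$. Being good is an open condition, and it is non-empty since a matrix algebra has two generators. Hence $D$ has a basis $b_0, \ldots, b_N$ in which any three vectors span a good plane.

\begin{claim}\label{claim.ruler}
There is a constructible map $m \colon (\PP')^4 \to \PP'$ with the following property. If two distinct lines $ab$ and $a'b'$ of a good plane meet in $z$, then $\rho(z) = m(\rho(a), \rho(b), \rho(a'), \rho(b'))$.
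\end{claim}

Put $u = a^{-1}b$ and $u' = a'^{-1}b'$. Then $a^{-1}z \in K(u)$ and $a'^{-1}z \in K(u')$. So the algebra generated by $u$, $u'$ contains $z^{-1}\Pi$ and equals $D$. An element of $\Gamma$ that commutes with the classes of $u$ and $u'$ multiplies them, under conjugation, by $d$-th roots of unity, and it is determined by these two roots. So there are only finitely many such elements.

Let $\mathcal{Z}$, $\mathcal{Z}'$ be the centralizers in the algebra $D'$ of lifts of $\rho(u)$, $\rho(u')$. As $\rho$ is bijective, $\PP(\mathcal{Z} \cap \mathcal{Z}')$ is finite, that is, $\mathcal{Z} \cap \mathcal{Z}' = K'$. By the assumption on $\rho$ we have $\rho(a)\mathcal{Z} = \rho(z)\mathcal{Z}$ and $\rho(a')\mathcal{Z}' = \rho(z)\mathcal{Z}'$. Hence $\rho(z)$ is the only point of $\PP'$ that lies in both $\rho(a)\mathcal{Z} \otimes \Omega$ and $\rho(a')\mathcal{Z}' \otimes \Omega$. This is a system of linear equations that depends algebraically on the four given points, and Claim~\ref{claim.ruler} follows.

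\medskip

For $t \in K$ put $\iota(t) \coloneqq \rho(b_0 + tb_1)$. We give the point $b_0 + sb_1 + tb_2$ the affine coordinates $(s, t)$. Intersecting lines of fixed directions, one constructs from $(s, 0)$ and $(t, 0)$ successively $(0, t)$, $(s, t)$ and $(s + t, 0)$. For fixed $\lambda \in K^\ast$ one also constructs $(\lambda t, 0)$. By Claim~\ref{claim.ruler} there are constructible maps $\alpha$ and $\mu_\lambda$ with
\[
\alpha(\iota(s), \iota(t)) = \iota(s + t) \, , \qquad \mu_\lambda(\iota(t)) = \iota(\lambda t) \qquad \textrm{for all $s, t \in K$} \, .
\]

\begin{claim}\label{claim.ring}
There is a ring homomorphism $\sigma \colon K \to R$, with Zariski dense image in a finite-dimensional commutative $\Omega$-algebra, such that $\iota(t)$ is a constructible function of $\sigma(t)$.
\end{claim}

The maps $\alpha(\iota(s), \cdot)$ and $\mu_\lambda$ permute $\iota(K)$, and their inverses on $\iota(K)$ are of the same form. A constructible identity that holds on a dense set holds on a dense open set. So these maps are generically injective on each component of the closure of $\iota(K)$. They therefore define an action of $K \rtimes K^\ast$ by birational maps on the union of the components of maximal dimension. Let $C$ be one of these components. It is preserved by the divisible group $K$ and by a subgroup of finite index in $K^\ast$.

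The translations by $K$ all come from the single constructible map $\alpha$, so they form a bounded subgroup of $\Bir(C)$. Let $A$ be its closure and let $\eta \colon K \to A$ be the resulting homomorphism. For $a \in A$ consider the constructible map $z \mapsto \alpha(az, \mu_{-1}(z))$ on a dense open subset of $C$. If $a = \eta(s)$, it takes the value $\iota(s)$ on a dense set, hence on a dense open set. So $\iota(s)$ is a constructible function of $\eta(s)$.

Consider those $\lambda \in K$ for which $\eta(t) \mapsto \eta(\lambda t)$ extends to an endomorphism $\sigma(\lambda)$ of $A$. They form a subring. Conjugation in $\Bir(C)$ shows that it contains all $n$-th powers for some $n \geq 1$, and these generate $K$ additively. So $\sigma \colon K \to \End(A)$ is a ring homomorphism. In particular $A$ is torsion free, so it is a vector group. Let $R \subseteq \End(A)$ be the $\Omega$-span of $\sigma(K)$. The additive subgroup $\sigma(K)$ is Zariski dense in $R$, and $\eta(t) = \sigma(t)\eta(1)$. This gives Claim~\ref{claim.ring}.

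\medskip

Let $G_R = (D \otimes_{K, \sigma} R)^\ast/R^\ast$. This is a connected algebraic group over $\Omega$ of dimension $N \dim R$, and the natural map $j \colon \Gamma \to G_R$ has dense image. Put $G' = \PGL_1(D' \otimes_{K'} \Omega)$.

\begin{claim}\label{claim.extension}
There is a surjective homomorphism of algebraic groups $\phi \colon G_R \to G'$ with $\rho = \phi \circ j$.
\end{claim}

For $t \in (K^\ast)^N$, $t_0 = 1$ and $I \subseteq \{0, \ldots, N\}$ put $p_I(t) = \sum_{i \in I} t_ib_i$. We show that $\rho(p_I(t))$ is a constructible function of $\iota(t_1), \ldots, \iota(t_N)$ for $t$ in a dense open set. The point $b_0 + t_ib_i$ arises from $b_0 + t_ib_1$ by a perspectivity in the good plane $\langle b_0, b_1, b_i \rangle$. The point $t_ib_i + t_kb_k$ arises from $b_0 + t_ib_i$ and $b_0 + t_kb_k$ by two intersections of lines in $\langle b_0, b_i, b_k \rangle$. If $|I| \geq 3$ and $i, k \in I$ are distinct, then $p_I$ is the intersection of the line through $p_{I \setminus \{i\}}$, $b_i$ with the line through $p_{I \setminus \{k\}}$, $b_k$. These lines lie in the plane $\langle b_i, b_k, p_{I \setminus \{i, k\}} \rangle$, which is good for general $t$. So the assertion follows by induction from Claim~\ref{claim.ruler}.

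Let $\Lambda \subseteq G_R \times G'$ be the closure of the subgroup $\{(j(\gamma), \rho(\gamma))\}$. By Claim~\ref{claim.ring}, for $\gamma$ in a dense open subset of $\PP(D)$ these pairs lie in the image of $R^N$ under a constructible map. Finitely many translates of that subset cover $\Gamma$, so $\dim \Lambda \leq \dim G_R$. Both projections of $\Lambda$ are surjective. Hence the kernel of $\Lambda \to G_R$ is a finite normal subgroup of $G'$, so it is trivial. This proves Claim~\ref{claim.extension}.

\medskip

Modulo its unipotent radical, $G_R$ is a product of copies of $\PGL_d$, one for each maximal ideal of $R$. As $G'$ is simple, $\phi$ is the projection to one factor followed by an isomorphism. That isomorphism is induced by an isomorphism of matrix algebras, or by an anti-isomorphism followed by inversion. We obtain a field embedding $\sigma_1 \colon K \to \Omega$ and a $\sigma_1$-semilinear ring homomorphism or anti-homomorphism $\psi \colon D \to D' \otimes_{K'} \Omega$. It maps a basis to a basis and induces a bijection $\PP(D) \to \PP(D')$.

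For $x \in D \setminus K$ write $\psi(x) = \lambda x'$ with $\lambda \in \Omega^\ast$ and $x' \in D' \setminus K'$. Then $\psi(1 + x) = 1 + \lambda x'$ is proportional to an element of $D'$, which forces $\lambda \in K'$. Thus $\psi(D) \subseteq D'$ and $\sigma_1(K) \subseteq K'$. For $\lambda \in K'$, the vector $\psi(b_0) + \lambda\psi(b_1)$ is proportional to an element of $\psi(D)$, so $\lambda \in \sigma_1(K)$. Hence $\psi(D) = D'$.
\end{proof}

\section{Abstract group isomorphisms of birational groups}
\label{sec.isom}

We keep the notation of Sect.~\ref{sec.notation}. Let $Y$ be a variety, let $\CC \subseteq k_1 \subseteq K$ and $\CC \subseteq k_2 \subseteq \CC(Y)$ be subfields, and let
\[
\theta \colon \Bir_{k_1}(X) \to \Bir_{k_2}(Y)
\]
be a group isomorphism. By Lemma~\ref{lem.centralizer}\eqref{cen2}, for every maximal subfield $L \subseteq D$,
\begin{equation}\label{eq.selfcent}
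\Cent_{\Bir_{k_2}(Y)}(\Delta) = \theta(T_L) \quad \textrm{if $\Delta \subseteq \theta(T_L)$ has countable index} \, .
\end{equation}

\begin{proposition}\label{prop.image_torus}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item \label{im1} Every element of $\theta(\Gamma)$ has dynamical degree one.
\item \label{im2} Let $L$ be generic and $F_L \coloneqq \CC(Y)^{\theta(T_L)}$. Then $F_L$ is algebraically closed in $\CC(Y)$ and $\theta(T_L) = S_L(F_L)$, where $S_L$ is a simple $F_L$-torus acting faithfully with a dense orbit on $Y_{F_L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be any maximal subfield and $M = \theta(T_L)$. By \eqref{eq.selfcent}, $M$ is cut out by closed conditions, so it is a union of countably many families. Let $M^\circ$ and $F \supseteq k_2$ be as in Proposition~\ref{prop.commutative}, and let $A$ be the closure of $M^\circ$ over $F$. By \eqref{eq.selfcent} we have $M^\circ \subseteq A(F) \subseteq M$. So $A(F)$ is uncountable and has no non-trivial divisible subgroup (Lemma~\ref{lem.division}\eqref{div1}).

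In particular $A$ contains no non-trivial vector group. It is not an abelian variety either: by the Lang--N\'eron theorem \cite{LN59}, $A(F)$ would be finitely generated modulo the divisible group of complex points of its trace. Hence $A$ contains a simple $F$-torus $S$.

\eqref{im1}: The group $M$ preserves $F$ and commutes with $S(F)$. By Lemma~\ref{lem.centralizer}\eqref{cen1} it fixes $F$ pointwise, so $M = A(F)$ by Remark~\ref{rem.torsor}. Thus an element of $M$ acts trivially on the base of a fibration, and its iterates have bounded degree on the generic fibre. By the product formula \cite[Theorem~1.1]{DN11}, its dynamical degree is the maximum of those on the base and on the generic fibre, which is one. The groups $T_L$ cover $\Gamma$, so \eqref{im1} follows.

\eqref{im2}: Let $E = \CC(Y)^S$. This field is algebraically closed in $\CC(Y)$, and $S_E$ acts faithfully with a dense orbit on $Y_E$. The torus $S_E$ is simple, because $E/F$ is regular. By Remark~\ref{rem.torsor}, $S(E)$ consists of the transformations that commute with $S(F)$ and fix all its invariants. So $S(E)$ is normalized by $M$.

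Now $\theta^{-1}(S(E))$ is commutative and normalized by $T_L$. Its intersection with $T_L$ is infinite, hence Zariski dense by Lemma~\ref{lem.division}\eqref{div2}. Lemma~\ref{lem.centralizer}\eqref{cen3}, applied on $X$, gives $S(E) \subseteq M$. Lemma~\ref{lem.centralizer}\eqref{cen2}, applied on $Y$, gives $M \subseteq S(E)$. So $F_L = E$, and we take $S_L = S_E$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm.general}
There are a field $k_2 \subseteq F \subseteq \CC(Y)$ that is algebraically closed in $\CC(Y)$, a finite extension $F'/F$ and a field isomorphism $K \to F'$ such that $Y_F$ is birational over $F$ to $\Res_{F'/F}(P \times_K F')$.
\end{theorem}

\begin{proof}
We proceed in four claims.

\begin{claim}\label{claim.field}
The field $F_L$ is the same for all generic $L$.
\end{claim}

By Propositions~\ref{prop.henon} and~\ref{prop.image_torus}, of any two of these fields one contains the other. For $\gamma \in \Gamma$, the field $F_{\gamma L \gamma^{-1}}$ is the image of $F_L$ under $\theta(\gamma)$. The two fields have the same transcendence degree and are algebraically closed in $\CC(Y)$, so they are equal. Thus every $F_L$ is $\theta(\Gamma)$-stable. If $F_L \subseteq F_{L'}$, then Lemma~\ref{lem.simple} for the torus $S_L$ gives $F_L = F_{L'}$. This proves Claim~\ref{claim.field}.

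\medskip

Call this field $F$, let $V = Y_F$ be a projective model and put $r = \dim V$. By Lemma~\ref{lem.division}\eqref{div3} we have $\theta(\Gamma) \subseteq \Bir(V)$.

\begin{claim}\label{claim.algebraic}
The tori $S_L$ with $L$ generic generate a bounded subgroup of $\Bir(V_{\bar F})$.
\end{claim}

Let $T = S_{L_1} \cdots S_{L_m}$ be a product of such tori. By Lemma~\ref{lem.bounded} it suffices to show $d_\infty(T) \leq 2Nr$. Take $e_j$ and $U$ from Lemma~\ref{lem.division}\eqref{div3}. Choose a countable field $F_0 \subseteq F$ over which $V$, the maps $\theta(e_j)$, the family $T$ and a dominant rational map from an affine space to $T$ are defined. For $\gamma \in \Gamma$ let $F_\gamma$ be the field of definition over $F_0$ of the graph of $\theta(\gamma)$, and put $\delta(\gamma) = \trdeg(F_\gamma/F_0)$. Then
\[
\delta(e_j) = 0 \, , \qquad \delta(\gamma^{-1}) = \delta(\gamma) \, , \qquad \delta(\gamma\gamma') \leq \delta(\gamma) + \delta(\gamma') \, .
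\]
Let $x$ be generic and $L = K(x)$. Then $\theta(x)$ has infinite order, so it generates a dense subgroup of the simple torus $S_L$. By Theorem~\ref{thm.weil}, $S_L$ and its action are defined over $F_x$. Since $\dim S_L = r$, we get
\[
\delta(y) \leq \delta(x) + r \quad \textrm{for all $y \in T_L$} \, .
\]
For a sequence as in Lemma~\ref{lem.division}\eqref{div3} this yields $\delta(s_j) \leq \delta(s_{j-1}) + r$. Hence $\delta \leq Nr$ on $U$ and $\delta \leq 2Nr$ on $\Gamma$.

The field $F$ has infinite transcendence degree over $F_0$. So $T$ has an $F$-point $t$ that is generic over $F_0$. The corresponding transformation is $\theta(\gamma)$ for some $\gamma \in \Gamma$. If $v$ is a point of $V^n$ that is generic over $F$, then
\[
d_n(T) = \trdeg\bigl(F_0(v, tv)/F_0(v)\bigr) \leq \delta(\gamma) \leq 2Nr \, .
\]
This proves Claim~\ref{claim.algebraic}.

\medskip

Let $H$ be the closure of this bounded group. It is a connected linear algebraic $F$-group, since it is generated by tori. It contains $\theta(\Gamma)$ as a dense group of $F$-points, so it is not commutative. By Theorem~\ref{thm.weil} we may replace $V$ by a birational model on which $H$ acts regularly and geometrically transitively.

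\begin{claim}\label{claim.SB}
There are a finite extension $F'/F$ and a central simple $F'$-algebra $D'$ with Severi--Brauer variety $P'$ such that $V = \Res_{F'/F}(P')$ and $H = \Res_{F'/F}(\PGL_1(D'))$.
\end{claim}

Let $S$ be one of the tori $S_L$. By Remark~\ref{rem.torsor} it is its own centralizer in $H$. So it is a maximal torus and $\rank H = r$. A non-trivial central $F$-torus would equal $S$ by simplicity, and then $H = S$, which is false.

Suppose that $H$ has a non-trivial normal vector subgroup $Q$ over $F$. By Lemma~\ref{lem.simple} the invariants of $Q$ are constant, so $Q$ acts simply transitively on $V_{\bar F}$. Then $S$ acts on $V_{\bar F}$ by affine maps and has a fixed point. So $S$ has a dense orbit on $\Lie Q$, and its weights there are linearly independent. Their sum is a non-trivial character of $S$ defined over $F$. Hence $S \simeq \GG_m$ and $\CC^\ast \subseteq S(F)$, contrary to Lemma~\ref{lem.division}\eqref{div1}. Therefore $H$ is semisimple.

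We now work over $\bar F$. Let $\bar V$ be a smooth projective equivariant compactification of $V$ and let $W \subseteq \bar V$ be a closed $H$-orbit. Let $H_1$ be the neutral component of the kernel of the action on $W$; it is semisimple. The $S$-variety $\bar V$ is toric, so $S$ has a dense orbit on $W$. This gives $\dim W = \rank(H/H_1)$, so $W$ has codimension $c = \rank H_1$. The group $H_1$ acts faithfully on the normal space of $W$ at a point. If $c > 0$, it embeds into $\SL_c$, which has rank $c - 1$. So $c = 0$ and $V = W$ is a flag variety.

A flag variety of a simple group has dimension at least the rank, with equality only for $\PP^n$ under $\PGL_{n+1}$. As $\dim V = \rank H$, we get $V_{\bar F} = \prod_i \PP^{n_i}$ and $H_{\bar F} = \prod_i \PGL_{n_i + 1}$. Since $S$ is simple, the Galois group of $F$ permutes the factors transitively. Let $F'$ be the fixed field of the stabilizer of one factor, and let $P'$ be the quotient of $V_{F'}$ by the other factors. This gives Claim~\ref{claim.SB}.

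\begin{claim}\label{claim.onto}
For every maximal subfield $L \subseteq D$ there is a subfield $F' \subseteq E_L \subseteq D'$ with $\theta(T_L) = E_L^\ast/F'^\ast$. Moreover, $D'$ is a division algebra and $\theta(\Gamma) = D'^\ast/F'^\ast$.
\end{claim}

We have $M \coloneqq \theta(T_L) \subseteq H(F) = D'^\ast/F'^\ast \subseteq \Bir_{k_2}(Y)$. Let $M_1$ be the intersection of $M$ with the neutral component of its Zariski closure in $\PGL_1(D')$. Commutators of lifts of elements of $M$ are roots of unity of bounded order. By connectedness, lifts of $M_1$ commute with lifts of $M$. Let $E_L$ be the centralizer of the lifts of $M_1$ in the algebra $D'$. Then $M \subseteq E_L^\ast/F'^\ast$, and equality holds by \eqref{eq.selfcent}. So the closure of $M$ is connected, $M_1 = M$, and $E_L$ is commutative. A non-zero nilpotent or a non-trivial idempotent in $E_L$ would give a non-trivial divisible subgroup of $M$. Hence $E_L$ is a field.

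Let $D''$ consist of $0$ and of all lifts of elements of $\theta(\Gamma)$. For non-zero $a, b \in D''$ we have $a^{-1}b \in E_L$ for some $L$, so $a + b \in aE_L \subseteq D''$. Thus $D''$ is a division subalgebra of $D'$ over $F'$. It is Zariski dense, so $D'' = D'$. This proves Claim~\ref{claim.onto}.

\medskip

By Claim~\ref{claim.onto}, Proposition~\ref{prop.units} applies to $\theta|_\Gamma$. We get a field isomorphism $K \to F'$ such that $D \otimes_K F'$ is isomorphic to $D'$ or to its opposite. Opposite algebras have birational Severi--Brauer varieties: the dense orbits of a maximal torus are torsors with opposite classes, so they are isomorphic as varieties. Hence $P'$ is birational to $P \times_K F'$, and the theorem follows from Claim~\ref{claim.SB}.
\end{proof}

\section{Characterizing Severi--Brauer fibrations}
\label{sec.final}

We now derive the results of the introduction. Recall that an isomorphism between finitely generated extensions of $\CC$ maps $\CC$ onto $\CC$. In particular it preserves the transcendence degree over $\CC$.

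\begin{proof}[Proof of Theorem~\ref{mainB}]
Apply Theorem~\ref{thm.general} with $k_1 = k_2 = \CC$, and let $K_0$ be the preimage of $F$ under $K \to F'$. Then $\CC(Y)$ is isomorphic to the function field of $\Res_{K/K_0}(P)$. So $\dim Y = \dim B + e(d-1)$, whereas $\dim X = \dim B + d - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Only one implication needs a proof, so let $\Bir(X) \simeq \Bir(Y)$. If both varieties are Severi--Brauer fibrations we may exchange them. So in all cases we may assume $\dim Y \leq \dim X$.

The generic fibre of $X \rat B$ belongs to a matrix algebra over a division algebra $D \neq \CC(B)$. It is birational to $P \times \PP^m$ for some $m \geq 0$, where $P$ is the Severi--Brauer variety of $D$; see \cite{Kol16}. The algebra $D$ remains a division algebra over $\CC(B \times \PP^m)$. So Theorem~\ref{mainB} applies to $X \rat B \times \PP^m$. The dimension formula forces $e = 1$, and hence $\CC(Y) \simeq \CC(X)$.
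\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainC}]
Assume that the two groups are isomorphic. Apply Theorem~\ref{thm.general} with $k_1 = K$, $k_2 = K'$ and $\CC(Y) = K'(P')$. We get $K' \subseteq F \subseteq F' \simeq K$, so $\trdeg_\CC K' \leq \trdeg_\CC K$. By symmetry equality holds. Thus $F$ is algebraic over $K'$, and so $F = K'$. Then $\dim P' = [F' : K'] \dim P$. By symmetry again, $F' = K'$, so $P'$ is birational to $P \times_K K'$. The converse is clear.
\end{proof}

\begin{remark}\label{rem.nonruled}
Let $B$ be a non-uniruled variety of dimension at least two and let $d > 1$ be a power of an odd prime $p$. Let $D$ be a division algebra of degree $d$ over $K = \CC(B)$, for instance the symbol algebra of two members of a local coordinate system. Then $X$ is not birational to a conic bundle, and in particular it is not ruled.

Indeed, the fibres of a conic bundle would be contracted by $X \rat B$, so $P$ would be birational over $K$ to a conic bundle. A conic has a point of degree at most two. Hence $P$ would have a point over an extension of $K(P)$ of degree at most two whose image is not the generic point of $P$. This contradicts Karpenko's theorem that $P$ is $p$-incompressible; see \cite[Theorem~2.1]{KM08}.
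\end{remark}

\begin{thebibliography}{CERUvS25}

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem[BSY22]{BSY}
J.~Blanc, J.~Schneider, and E.~Yasinsky, \emph{Birational maps of Severi--Brauer surfaces, with applications to Cremona groups of higher rank}, arXiv preprint, 2022.

\bibitem[BT73]{BT73}
A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem[Can14]{Can14}
S.~Cantat, \emph{Morphisms between Cremona groups, and characterization of rational varieties}, Compos. Math. \textbf{150} (2014), 1107--1124.

\bibitem[CERUvS25]{CERUvS}
N.~Chen, L.~Esser, A.~Regeta, C.~Urech, and I.~van Santen, \emph{Characterizing varieties using birational transformations}, arXiv preprint, 2025.

\bibitem[CRX23]{CRX23}
S.~Cantat, A.~Regeta, and J.~Xie, \emph{Families of commuting automorphisms, and a characterization of the affine space}, Amer. J. Math. \textbf{145} (2023), 413--434.

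\bibitem[Dem70]{Dem70}
M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem[DN11]{DN11}
T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[HZ96]{HZ96}
A.~Huckleberry and D.~Zaitsev, \emph{Actions of groups of birationally extendible automorphisms}, Geometric complex analysis (Hayama, 1995), World Scientific, 1996, pp.~261--285.

\bibitem[KM08]{KM08}
N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[Kol16]{Kol16}
J.~Koll\'ar, \emph{Severi--Brauer varieties; a geometric treatment}, arXiv preprint, 2016.

\bibitem[KS09]{KS09}
M.~Kassabov and M.~Sapir, \emph{Nonlinearity of matrix groups}, J. Topol. Anal. \textbf{1} (2009), 251--260.

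\bibitem[LN59]{LN59}
S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[Pop14]{Pop14}
V.~L.~Popov, \emph{On infinite dimensional algebraic transformation groups}, Transform. Groups \textbf{19} (2014), 549--568.

\bibitem[Ram64]{Ram64}
C.~P.~Ramanujam, \emph{A note on automorphism groups of algebraic varieties}, Math. Ann. \textbf{156} (1964), 25--33.

\bibitem[Rap11]{Rap11}
I.~A.~Rapinchuk, \emph{Linear representations of Chevalley groups over commutative rings}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 951--983.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[RUvS24a]{RUvS-rat}
A.~Regeta, C.~Urech, and I.~van Santen, \emph{Group theoretical characterizations of rationality}, arXiv preprint, 2024.

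\bibitem[RUvS24b]{RUvS-fam}
A.~Regeta, C.~Urech, and I.~van Santen, \emph{The structure of algebraic families of birational transformations}, arXiv preprint, 2024.

\bibitem[RvS21]{RvS}
A.~Regeta and I.~van Santen, \emph{Maximal commutative unipotent subgroups and a characterization of affine spherical varieties}, arXiv preprint, 2021.

\bibitem[Ser92]{Ser92}
J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Shr20]{Shr20}
C.~Shramov, \emph{Birational automorphisms of Severi--Brauer surfaces}, Sb. Math. \textbf{211} (2020), 466--480.

\bibitem[Wei55]{Wei55}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\bibitem[Wsf79]{Wef79}
B.~Weisfeiler, \emph{On abstract monomorphisms of $k$-forms of $\mathrm{PGL}(2)$}, J. Algebra \textbf{57} (1979), 522--543.

\bibitem[Xie15]{Xie15}
J.~Xie, \emph{Periodic points of birational transformations on projective surfaces}, Duke Math. J. \textbf{164} (2015), 903--932.

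\end{thebibliography}

\end{document}
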